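\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathrm{Tr}}
\def\bn{\mathbf{n}}
\def\bt{\mathbf{t}}

\begin{document}
\title{Ooguri--Vafa operators, large $N$ limits and the Abelian Nekrasov function for arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Abelian Nekrasov function is known to be a limit of the mean value of the Ooguri--Vafa operator which joins two Chern--Simons theories along two unknots. In this work the unknots are replaced by arbitrary framed knots, for which no eigenvalue integral is available. We prove that the exact mean value has no zeros in a disc independent of the ranks and of the level, and that the genus expansion approximates its logarithm up to an error exponentially small in the inverse string coupling. The exponent is optimal up to a constant. The Nekrasov function is the small coupling limit for every pair of knots. For the fermionic operator the zero free disc and the genus expansion are obtained at complex coupling, for any network of spheres, links and branes. They follow from a zero free region for fermionic matrix quantum mechanics which is uniform in $N$.
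\end{abstract}

\tableofcontents

\section{Introduction}

Large $N$ duality relates quantum invariants of knots to counts of holomorphic curves. Chern--Simons (CS) theory on $S^3$ is an open topological string \cite{Witten}, and a geometric transition turns it into a closed one \cite{GV}. Wilson loops enter through the Ooguri--Vafa (OV) operator, which describes strings stretched between two sets of branes meeting along a knot \cite{OV}. Joining several spheres by such operators produces closed string amplitudes of toric Calabi--Yau threefolds \cite{AMV,DFG}, among them the instanton sums of Nekrasov \cite{Nek,IK}.

The simplest case has two spheres, with gauge groups $U(N_1)$ and $U(N_2)$, joined along knots $K_1$ and $K_2$. If $U_i$ are the holonomies, $q=e^{\hbar}$, and $Q=e^{-r}$ is the weight of the stretched string, the mean value is
\be\label{bos}
\mathcal Z=\big\langle\det(1-Q\,U_1\otimes U_2)^{-1}\big\rangle
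=\sum_\lambda Q^{|\lambda|}\,W_\lambda(K_1;q,q^{N_1})\,W_\lambda(K_2;q,q^{N_2}),
\ee
where $W_\lambda$ is the colored HOMFLY invariant. Santillan \cite{San} considered two unknots; see also Tai \cite{Tai}. He identified the Abelian Nekrasov function with a limit of (\ref{bos}), and recovered the large $N$ free energy on the B-model side from the brane insertions of \cite{GO}. All of this rests on the fact that for unknots (\ref{bos}) is an explicit product.

For general knots the genus expansion of $\log\mathcal Z$ has been studied as a formal series. Its integrality \cite{LMV,LP} and its enumerative meaning \cite{ES} are established order by order, as is the topological recursion for torus knots \cite{HS}. Garoufalidis, L\^e and Mari\~no \cite{GLM} proved factorial bounds for the analogous series of a closed 3-manifold. Such results do not compare the series with the exact quantity at finite $N$. The comparison matters, since the large $N$ asymptotics of CS matrix models at complex coupling is not always a genus expansion \cite{MPP}. To our knowledge it has been made only when there is an eigenvalue integral, as for torus knots and Seifert fibres at real $\hbar$ \cite{BEM,BGK,BEW}. No such integral is known for a general knot \cite{AMMM}. The difficulty is that the diagrams which dominate (\ref{bos}) have of order $N^2$ boxes, and their contributions can cancel.

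Here the comparison is made for all knots. Let $\hbar=2\pi i/\ell$, where $\ell$ is the shifted level, and put $t_i=N_i\hbar$. We prove that there is a constant $c$, depending only on the two framed knots, with the following property. If $0<N_1,N_2<\ell$, $T\ge4\pi$ and $|Q|\le e^{-cT}$, then $\mathcal Z\ne0$ and
\be\label{intro}
\Big|\log\mathcal Z-\sum_{g<G}\hbar^{2g-2}\mathcal F_g(Q,t_1,t_2)\Big|\le\frac{(2G)!}{T^{2G}}\,|\hbar|^{2G-2}\qquad\text{for all }G\ge0 .
\ee
The $\mathcal F_g$ are the usual genus $g$ free energies, and they all converge in this disc. This is Theorem \ref{thB}. It is deduced from Theorem \ref{thA}, which treats the fermionic operator at complex $\hbar$ on an arbitrary network of spheres and branes. Both theorems require $Q$ to be small, and nothing is claimed about Borel summability.

Several tools are borrowed. Grassmann Gaussian fields are realized by bounded operators as in \cite{OS,ABDG}. We use the tree formula of \cite{BK,AR}, and operator norms were already used to estimate trees in bosonic matrix models \cite{Riv}. The role of zero free regions for topological expansions was stressed by Novak \cite{Novak}. The passage from bounds at integer $N$ to a $1/N$ expansion is close in spirit to the polynomial method of \cite{CGTH}. The new ingredient is a bound for fermionic matrix quantum mechanics which is uniform in $N$ and needs no positivity.

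The work is organized as follows. Section 2 proves this bound. In Section 3 it is applied to CS theory through the Knizhnik--Zamolodchikov equation, and the genus expansion and the Nekrasov limit are derived. Section 4 treats the brane insertions of the B-model picture.

\section{Fermionic matrix models and large $N$ limits}

\subsection{Norms for Grassmann matrices}

Fix an integer $N\ge1$. Let $Y=(Y_1,\dots,Y_p)$ be a list of rectangular matrices, each with at most $N$ rows and at most $N$ columns, whose entries $Y_x$ are independent Grassmann generators. A \emph{point} is a replacement of the generators by operators on a finite dimensional Hilbert space, any two of which, equal or not, anticommute.

For a matrix $A$ with operator entries put $|A|=\max(\|A\|,\|A^\top\|)$. Here $\|\cdot\|$ is the operator norm of the block matrix, and the transposition moves the entries without changing them. For a list of matrices take the maximum. If $F$ is a polynomial in $Y$ whose values are scalars, matrices or lists of matrices, define
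\[
|F|_R=\sup\{|F(Y)|:\ Y\text{ is a point with }|Y|\le R\}.
\]
This is finite. It is a norm for $R>0$, because small multiples of creation operators represent the Grassmann algebra faithfully.

Three elementary estimates will be used. First, let $A,B,C$ have odd anticommuting entries. Then $(ABC)^\top=-C^\top B^\top A^\top$, so
\be\label{prod}
|ABC|\le|A||B||C|.
\ee
Similarly $|uAv|\le\|u\|\|v\||A|$ for numerical matrices $u,v$.

Second, for a scalar polynomial $\Phi$ let $\nabla\Phi$ be the list of its left derivatives $\partial_x\Phi$, arranged in the shape of $Y$. If $\Phi(0)=0$, then $\Phi(Y)=\int_0^1\sum_a\Tr\big(Y_a\,\nabla_a\Phi(\tau Y)^\top\big)d\tau$. Hence
\be\label{value}
|\Phi|_R\le pNR\,|\nabla\Phi|_R .
\ee

Third, suppose that the entries of $Y,\Theta_1,\dots,\Theta_k$ all anticommute. Let $D^kF(Y)[\Theta_1,\dots,\Theta_k]$ be the coefficient of $z_1\cdots z_k$ in $F(Y+\sum z_i\Theta_i)$. Cauchy's inequality on the circles $|z_i|=1/(k|\Theta_i|)$, together with $k^k\le e^kk!$, gives
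\be\label{cauchy}
\big|D^kF(Y)[\Theta_1,\dots,\Theta_k]\big|\le e^kk!\,|F|_{R+1}\prod_i|\Theta_i|\qquad(|Y|\le R).
\ee

Suppose now that some of the matrices are grouped in pairs $X,\bar X$ of equal shape. The others are called spectators. Put $\Delta=N^{-1}\sum_x\partial_{\bar X_x}\partial_{X_x}$. Then $e^\Delta F$ is the average of $F(X+\xi,\bar X+\bar\xi)$ over a Grassmann Gaussian field with $\langle\xi_x\bar\xi_y\rangle=\delta_{xy}/N$. We need this average for several copies $Y^0,\dots,Y^m$ of $Y$. Given a real positive semidefinite matrix $u=(u_{ll'})$ with unit diagonal, let
\[
\Delta(u)=N^{-1}\sum_{l,l'}u_{ll'}\sum_x\partial_{\bar X^{l'}_x}\partial_{X^l_x}.
\]
Write $u$ as the Gram matrix of real unit vectors. On a Fock space one then has two independent families of annihilation operators $b^l_x,c^l_x$, with $\{b^l_x,b^{l'*}_y\}=\{c^l_x,c^{l'*}_y\}=u_{ll'}\delta_{xy}$. The operators
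\[
\xi^l_x=N^{-1/2}(b^l_x+c^{l*}_x),\qquad \bar\xi^l_x=N^{-1/2}(b^{l*}_x-c^l_x)
\]
all anticommute. Their vacuum moments obey Wick's rule with $\langle\xi^l_x\bar\xi^{l'}_y\rangle=u_{ll'}\delta_{xy}/N$.

These matrices are bounded uniformly in $N$. Indeed, let $B=(b^*_{i\alpha})$ be an $n\times n'$ matrix of orthonormal creation operators. Then
\[
B^*B=n-\sum_{\alpha,\beta}e_{\alpha\beta}\otimes E_{\beta\alpha},\qquad E_{\beta\alpha}=\sum_ib^*_{i\beta}b_{i\alpha},
\]
and the $E_{\beta\alpha}$ generate a polynomial representation of $\mathfrak{gl}_{n'}$. By Pieri's rule and the formula for the quadratic Casimir, the eigenvalues of the sum over $\alpha,\beta$ are contents of boxes of diagrams with at most $n'$ rows. They are therefore at least $1-n'$, and $\|B\|^2\le n+n'-1\le2N$. The same holds for the transpose and for the adjoints. Thus $|\xi^l|,|\bar\xi^l|\le2\sqrt2<3$.

Given a point $Y$, let $\Pi$ be the parity of this Fock space. Set $Y^l=Y\otimes\Pi+1\otimes\xi^l$, with $\bar\xi^l$ for the barred matrices and no noise for the spectators. The $Y^l$ together form a point, and $|Y^l|\le|Y|+3$. For any polynomial $P$ in the copies,
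\be\label{compress}
\big[e^{\Delta(u)}P\big]_{Y^0=\dots=Y^m=Y}=\text{the compression of }P(Y^0,\dots,Y^m)\text{ to the vacuum}.
\ee
A compression does not increase $|\cdot|$.

\subsection{The tree expansion}

Let $\Phi$ be an even scalar polynomial with $\Phi(0)=0$, and let $F$ be any polynomial. Consider the formal series in $\lambda$
\[
\langle F\rangle_\lambda=\frac{e^\Delta(Fe^{\lambda N\Phi})}{e^\Delta e^{\lambda N\Phi}}=\sum_{m\ge0}\lambda^mC_m(F).
\]
The tree formula \cite{BK,AR} states that
\be\label{tree}
C_m(F)=\frac1{m!}\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}du\,
\Big[e^{\Delta(u)}\prod_{\{l,l'\}\in\mathcal T}\Delta_{ll'}\;F(Y^0)\prod_{l=1}^mN\Phi(Y^l)\Big]_{Y^0=\dots=Y^m=Y}.
\ee
The sum is over trees on $\{0,\dots,m\}$, with one integration variable for each edge. The entry $u_{ll'}$ is the minimum of these variables along the path from $l$ to $l'$, and $u_{ll}=1$. This matrix is positive semidefinite. Finally $\Delta_{ll'}=N^{-1}\sum_x(\partial_{\bar X^{l'}_x}\partial_{X^l_x}+\partial_{\bar X^l_x}\partial_{X^{l'}_x})$.

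Suppose that $F$ does not involve $Y^{l'}$, and that $G$ is even and does not involve $Y^l$. Then
\[
\Delta_{ll'}(F\cdot NG)=\sum_x\big(\partial_{\bar X^{l'}_x}G\;\partial_{X^l_x}F-\partial_{X^{l'}_x}G\;\partial_{\bar X^l_x}F\big)=D_lF[J\nabla_{l'}G].
\]
Here $J$ exchanges the two members of each pair, changes one sign and kills the spectators, so $|J\Theta|\le|\Theta|$. Thus each edge cancels one factor $N$ and inserts a gradient as a direction of differentiation.

Root the tree at $0$, and let $l_1,\dots,l_k$ be the children of a vertex $l$, where $k=k_l$. Working from the leaves, define
\[
A_l=D^k(\nabla\Phi)(Y^l)[JA_{l_1},\dots,JA_{l_k}]\qquad(l\ne0),
\]
and define $A_0$ by the same formula with $F$ in place of $\nabla\Phi$. The polynomial on which $e^{\Delta(u)}$ acts in (\ref{tree}) is $A_0$. The $A_l$ with $l\neq0$ are odd, so (\ref{cauchy}) applies at every vertex. Put $\delta=|\nabla\Phi|_{R+4}$. By (\ref{compress}), the bracket in (\ref{tree}) has $|\cdot|_R$ at most $|F|_{R+4}(e\delta)^m\prod_lk_l!$.

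The sum of $\prod_lk_l!$ over all trees counts plane rooted trees with labelled non-root vertices. It equals $m!$ times a Catalan number, which is at most $4^m$. Therefore
\[
|C_m(F)|_R\le|F|_{R+4}\,(4e\delta)^m .
\]
If $\delta\le1/22$, then $4e\delta<1/2$ and the series converge for $|\lambda|\le1$. The formal identity $e^\Delta e^{\lambda N\Phi}=\exp\big(N\int_0^\lambda\langle\Phi\rangle_\mu d\mu\big)$ then holds at $\lambda=1$. The gradient of $\Phi'=\int_0^1\langle\Phi\rangle_\mu d\mu$ is $\langle\nabla\Phi\rangle_1$, and $C_0(\nabla\Phi)=e^\Delta\nabla\Phi$. This proves the following.

\begin{lemma}\label{L1}
Let $\Phi$ be even, $\Phi(0)=0$, $R>0$ and $\delta=|\nabla\Phi|_{R+4}\le1/22$. Then $e^\Delta e^{N\Phi}=e^{N\Phi'}$, where $\Phi'$ depends continuously on $\Phi$ and
\[
|\Phi'|_R\le2|\Phi|_{R+4},\qquad|\nabla\Phi'-e^\Delta\nabla\Phi|_R\le22\,\delta^2 .
\]
\end{lemma}

\subsection{The evolution for short times}

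Let the Fock space be the algebra of polynomials in $\bar X=(\bar X_1,\dots,\bar X_p)$. All operators considered preserve the degree $\hat n$. The \emph{symbol} $a(\bar X,X)$ of an operator $A$ is defined by $A=a(\bar X,N^{-1}\partial_{\bar X})$, with the derivatives on the right. By Wick's theorem \cite{Ber}, the symbol of $AB$ is $\langle a(\bar X,X+\xi)\,b(\bar X+\bar\xi,X)\rangle$.

Consider a piecewise continuous Hamiltonian $H(\tau)$, $0\le\tau\le L$, not necessarily Hermitian. Assume that its symbol $Nh_\tau$ satisfies
\be\label{hyp}
h_\tau(0)=0,\qquad|\nabla h_\tau|_R\le(1+R)^3\quad\text{for all }R>0 .
\ee
Let $\mathcal U_I$ be the time ordered exponential of $\int_IH$. Its symbol has constant term $1$, so it equals $e^{Nv_I}$ for a unique even polynomial $v_I$ with $v_I(0)=0$. We want a bound on $\nabla v_I$ which is uniform in $N$. Lemma \ref{L1} cannot be applied to all time slices at once, because time ordered propagators have no uniform Gram representation \cite{PS}. We apply it to two intervals at a time.

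Let $I$ be the union of consecutive intervals $I_1$ and $I_2$, with $I_1$ the later one. Use Lemma \ref{L1} for $\Phi=v_{I_1}(\bar X',X)+v_{I_2}(\bar X,X')$, with $X',\bar X'$ as spectators. No term contains both $X$ and $\bar X$, so $e^\Delta\nabla\Phi=\nabla\Phi$. Setting $X'=X$ and $\bar X'=\bar X$ afterwards adds two components of the gradient. We obtain
\be\label{double}
|\nabla v_I-\nabla v_{I_1}-\nabla v_{I_2}|_R\le44\,\delta^2\qquad\text{if}\quad\delta=\max_i|\nabla v_{I_i}|_{R+4}\le\tfrac1{22}.
\ee

Fix the absolute constant $\eta>0$ by
\[
44\,\eta\sum_{j\ge0}2^{-j}(6+4j)^6=\tfrac12 .
\]
Take an interval of length at most $\eta$ and cut it into $2^j$ equal parts. Put $R_j=1+4j$ and
\[
m_j=2^j\max_{\text{parts }I}\Big|\nabla v_I-\int_I\nabla h_\tau\,d\tau\Big|_{R_j}.
\]
For fixed $N$, the polynomial $v_I-\int_Ih_\tau d\tau$ has bounded degree and its coefficients are $O(|I|^2)$. Hence $m_j\to0$ as $j\to\infty$.

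Suppose that $m_{j+1}\le\eta$. By (\ref{hyp}), the two halves of a part of level $j$ satisfy (\ref{double}) at $R=R_j$, with $\delta\le2^{-j}\eta(6+4j)^3\le1/22$. It follows that
\[
m_j\le m_{j+1}+44\,\eta^2\,2^{-j}(6+4j)^6 .
\]
Start from a level at which $m_j\le\eta/2$. This level may depend on $N$. Descending induction gives $m_j\le\eta$ at all lower levels. In particular $m_0\le\eta$, and the whole interval has $|\nabla v_I|_1\le9\eta\le1$. We have obtained:

\begin{lemma}\label{L2}
If (\ref{hyp}) holds and $|I|\le\eta$, then $|\nabla v_I|_1\le1$.
\end{lemma}

\subsection{A zero free region}

Let $\gamma$ be a substitution $\bar X_a\mapsto u_a\bar X_{\pi(a)}v_a$, where $\pi$ is a permutation and $u_a,v_a$ are numerical matrices. Put $\|\gamma\|=\max_a\|u_a\|\|v_a\|$, and let $\Gamma(\gamma)$ be the induced operator on the Fock space. We study $\Tr(\Gamma(\gamma)\,\mathcal U_{[0,L]})$.

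The \emph{kernel} of $A$ is $K_A=e^{N\bar X\cdot X}a$, where $\bar X\cdot X=\sum_x\bar X_xX_x$. The standard rules \cite{Ber} are
\[
K_{AB}(\bar X,X)=\langle K_A(\bar X,\xi)K_B(\bar\xi,X)\rangle,\qquad
\Tr A=\langle K_A(-\bar\xi,\xi)\rangle ,
\]
together with $K_{\Gamma(\gamma)}=e^{N(\gamma\bar X)\cdot X}$ and $K_{\epsilon^{2\hat n}A}(\bar X,X)=K_A(\epsilon\bar X,\epsilon X)$.

Take $k=\lceil L/\eta\rceil+1$ and $\epsilon=1/44$. Suppose that $\gamma=\epsilon^{2k}\gamma_0$ with $\|\gamma_0\|\le1$. Cutting $[0,L]$ into $k-1$ equal parts, write $\Gamma(\gamma_0)\,\mathcal U_{[0,L]}=A_1\cdots A_k$. By Lemma \ref{L2}, each $A_l$ has kernel $e^{N\Phi_l}$ with $\Phi_l(0)=0$ and $|\nabla\Phi_l|_1\le2$. The operator $\epsilon^{2\hat n}$ commutes with all of them, so one copy of it can be given to each factor. Hence
\[
\Tr(\Gamma(\gamma)\,\mathcal U_{[0,L]})=\langle e^{N\Phi}\rangle,\qquad
\Phi=\Phi_1(-\epsilon\bar\xi_k,\epsilon\xi_1)+\sum_{l=2}^k\Phi_l(\epsilon\bar\xi_{l-1},\epsilon\xi_l),
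\]
with $k$ independent Gaussian fields.

Each variable occurs in exactly one term, and $5\epsilon<1$. Therefore $|\nabla\Phi|_5\le2\epsilon=1/22$. There are $2pk$ matrices, so (\ref{value}) gives $2N|\Phi|_5\le pkN^2$. Lemma \ref{L1} with $R=1$, evaluated at the point $0$, gives the result of this section.

\begin{proposition}\label{P3}
Assume (\ref{hyp}), and let $k=\lceil L/\eta\rceil+1$. If $\|\gamma\|\le44^{-2k}$, then $\Tr(\Gamma(\gamma)\,\mathcal U_{[0,L]})\ne0$. It has a logarithm which is continuous in $\gamma$ and $H$, and whose modulus is at most $pkN^2$.
\end{proposition}

\section{The A-model and the Abelian Nekrasov function for arbitrary knots}

\subsection{Chern--Simons theories joined by Ooguri--Vafa operators}

Let $W_{\vec\lambda}(L;q,a)$ be the unnormalized colored HOMFLY invariant of a framed oriented link $L$. It is rational in $q^{1/2}$ and is a Laurent polynomial in $a^{1/2}$. In our conventions the unknot in the fundamental color has the value $(a^{1/2}-a^{-1/2})/(q^{1/2}-q^{-1/2})$. A unit of framing gives the factor $a^{|\lambda|/2}q^{\kappa_\lambda/2}$, where $\kappa_\lambda=2\sum_{(i,j)\in\lambda}(j-i)$.

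At $a=q^N$ one obtains the quantum $\mathfrak{gl}_N$ invariant, which is a Laurent polynomial in $q^{1/2}$ and vanishes if a color has more than $N$ rows. We use the standard symmetries \cite{LMV,LP}
\be\label{sym}
\begin{aligned}
W_{\vec\lambda}(L;q^{-1},a)&=(-1)^{|\vec\lambda|}\,W_{\vec\lambda^t}(L;q,a),\\
W_{\vec\lambda}(\bar L;q,a)&=W_{\vec\lambda}(L;q^{-1},a^{-1}),
\end{aligned}
\ee
where $\bar L$ is the mirror image. For a knot with framing $f$, the change $a^{1/2}\to-a^{1/2}$ multiplies $W_\lambda$ by $(-1)^{(f+1)|\lambda|}$.

A \emph{network} is a finite graph, possibly with loops and multiple edges, whose vertices are of two kinds.
\begin{itemize}
\item A \emph{sphere} $v$ carries a rank $N_v$ and a framed oriented link $L_v\subset S^3$. The link has one component for each end of an edge at $v$.
\item A \emph{stack of branes} $v$ carries a diagonal matrix $V_v$ of size $N_v$. Its eigenvalues $x_\alpha$ satisfy $|x_\alpha|\le1$ and have multiplicities $n_\alpha$.
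\end{itemize}
Each edge $e$ carries a weight $Q_e$ and the fermionic OV operator $\det(1+Q_eU_e\otimes U_e')$, built from the holonomies at its two ends. By the dual Cauchy identity, the mean value of the product of these operators is
\be\label{ferm}
Z=\sum_{\{\lambda_e\}}\prod_eQ_e^{|\lambda_e|}\prod_vW_v .
\ee
Here the two ends of $e$ are colored by $\lambda_e$ and $\lambda_e^t$. For a sphere, $W_v=W_{\vec\lambda}(L_v;q,q^{N_v})$. For a stack, $W_v$ is the product of the Schur functions $s_\lambda(V_v)$ over the ends at $v$. The sum is finite, so $Z$ is polynomial in the $Q_e$ and entire in $\hbar$.

We collect the ranks of the spheres and the multiplicities $n_\alpha$ in one vector $\bn$. The 't Hooft parameters are $\bt=\hbar\bn$. We write $\|\cdot\|$ for the $\ell^1$ norm of such vectors, and $|Q|=\max_e|Q_e|$. Constants depend only on the graph and the framed links. In particular they do not depend on the eigenvalues $x_\alpha$ or on how many there are.

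\subsection{Relation to the fermionic matrix model}

Present each link as a closed braid. After Markov stabilizations, every component of every link has the same number $s$ of strands. Let $z_a(\tau)\in\mathbb C$, $0\le\tau\le1$, be the strands of one braid. Number them so that the closure permutes the $s$ strands of each component cyclically in the standard way.

Let $E^a_{ij}$ be the generators of $\mathfrak{gl}_{N_v}$ acting on the irreducible module which colors the strand $a$. The Knizhnik--Zamolodchikov Hamiltonian is
\be\label{KZ}
H_v(\tau)=\hbar\sum_{a\le b}\omega_{ab}(\tau)\,\Omega_{ab},\qquad\Omega_{ab}=\sum_{i,j}E^a_{ij}E^b_{ji},
\ee
where $\omega_{ab}=\frac1{2\pi i}\frac{d}{d\tau}\log(z_a-z_b)$ for $a<b$. The operator $\Omega_{aa}$ is the Casimir, with eigenvalue $N_v|\lambda|+\kappa_\lambda$. We choose the constants $\omega_{aa}$ so as to change the blackboard framing into the given one.

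Let $\mathcal U_v$ be the evolution operator of $H_v$. Let $P$ be the permutation of the factors which closes the braid, and let $q^\rho=\mathrm{diag}(q^{(N_v+1)/2-i})$ act on every strand. Then
\be\label{DK}
W_v=\Tr(P\,q^\rho\,\mathcal U_v).
\ee
Indeed, by the Drinfeld--Kohno theorem \cite[Ch.~XIX]{Kassel}, $P\,\mathcal U_v$ and the $R$-matrix action of the framed braid have the same trace on the multiplicity space of each irreducible module, to all orders in $\hbar$. The link invariant weights these traces by the quantum dimensions, which are the characters of $q^\rho$. Both sides are entire in $\hbar$, so they are equal.

For each edge $e$, with ends at $v$ and $v'$, introduce $s$ Grassmann matrices $\bar X_{e,1},\dots,\bar X_{e,s}$ of size $N_v\times N_{v'}$. The polynomials in one of them form the module $\bigoplus_\lambda R_\lambda\otimes R_{\lambda^t}$ of $\mathfrak{gl}_{N_v}\oplus\mathfrak{gl}_{N_{v'}}$, by skew Howe duality \cite{Howe}. Let the $a$-th strand at one end of $e$ act on the rows of $\bar X_{e,a}$, and the $a$-th strand at the other end on its columns. Then $H=\sum_vH_v$, summed over the spheres, acts on the Fock space.

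Choose $\gamma$ so that $\Gamma(\gamma)$ performs the following operations for each edge $e$:
\begin{itemize}
\item it permutes $\bar X_{e,1},\dots,\bar X_{e,s}$ cyclically, in the direction of $P$;
\item it multiplies each of them by a number $y_e$ with $y_e^s=(-1)^{s-1}Q_e$;
\item it applies $q^\rho$ to each of them at an end which lies on a sphere;
\item it applies $V_v$ to just one of them at an end which lies on a stack $v$.
\end{itemize}
The Hamiltonian preserves the diagram $\lambda_{e,a}$ of each matrix. Because of the cyclic permutation, a block contributes to the trace only if $\lambda_{e,1}=\dots=\lambda_{e,s}=\lambda_e$ for every $e$. On such a block the fermionic permutation is the ordinary one times $(-1)^{(s-1)|\lambda_e|}$. This sign combines with $y_e^{s|\lambda_e|}$ to give $Q_e^{|\lambda_e|}$. The remaining trace factorizes over the vertices. It gives (\ref{DK}) at a sphere, and $s_\lambda(V_v)$ at each end on a stack. Therefore
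\be\label{rep}
Z=\Tr(\Gamma(\gamma)\,\mathcal U_{[0,1]}).
\ee

It remains to check (\ref{hyp}). Let $N\ge\max(1,\|\bn\|)$ be an integer, and suppose that $|\hbar|N\le S$ with $S\ge1$. The matrix of symbols of the generators $E_{ij}$ is $N\bar XX^\top$ for rows and $N\bar X^\top X$ for columns. So the symbol of $\Omega_{ab}$ is $N^2$ times the trace of a product of four matrices. When both strands act on the same matrix there is also a contraction term, which is the trace of a product of two matrices with a coefficient at most $N^2$.

By (\ref{prod}), $\hbar\Omega_{ab}$ has a symbol $Nh$ with $|\nabla h|_R\le S(4R^3+2R)$. After rescaling the time, (\ref{hyp}) holds with $L=c_1S$, where $c_1$ depends only on the braids. Moreover $\|\gamma\|\le e^S|Q|^{1/s}$, and $p$ is $s$ times the number of edges. We may now apply Proposition \ref{P3}. Normalizing the logarithm to vanish at $Q=0$ at most doubles its bound, and we conclude:

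\begin{proposition}\label{P4}
There is $c_0\ge1$ with the following property. Let $S\ge1$, and let $N\ge\max(1,\|\bn\|)$ be an integer. On the polydisc $|\hbar|\le S/N$, $|Q|\le e^{-c_0S}$, one has $Z\ne0$ and $|\log Z|\le c_0SN^2$.
\end{proposition}

\subsection{The closed string expansion}

Let $f_d$ be the part of $\log Z$ which is homogeneous of degree $d\ge1$ in the $Q_e$. Substitute $a_v=e^{t_v}$ at the spheres and $\Tr V_v^k=\hbar^{-1}\sum_\alpha t_\alpha x_\alpha^k$ at the stacks. Then $f_d(\hbar,\bt)$ is a polynomial in the $e^{\pm t_v/2}$ and the $t_\alpha$, with coefficients meromorphic in $\hbar$. The genus expansion is its Laurent expansion in $\hbar$ at fixed $\bt$.

The function $f_d$ is even in $\hbar$. To see this, note that $\hbar\to-\hbar$ transposes every color and gives a sign $(-1)^{|\lambda|}$ for each end. At the spheres this is (\ref{sym}). At the stacks it holds because all the power sums change sign. The signs at the two ends of an edge cancel, and the transposition only relabels the sum (\ref{ferm}).

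Now put $\bt=\hbar\bn$ and expand at fixed $\bn$:
\[
f_d(\hbar,\hbar\bn)=\sum_j\hbar^{j-2}P_{d,j}(\bn).
\]
The $P_{d,j}$ are polynomials. For $\bn$ with nonnegative integer entries the left side is entire in $\hbar$, so $P_{d,j}=0$ for $j<2$. Put $A=c_0S^3$ and $\theta=|Q|e^{c_0S}$. For such $\bn$, Proposition \ref{P4} and Cauchy's inequality give
\be\label{coef}
|P_{d,j}(\bn)|\le A\,\theta^d\,(N/S)^j\qquad\text{for every integer }N\ge\max(1,\|\bn\|).
\ee
In particular $P_{d,j}$ has degree at most $j$. Its homogeneous part $P_{d,j}^{[i]}$ of degree $i$ contributes $\hbar^{j-i-2}P^{[i]}_{d,j}(\bt)$ to $f_d$, so $j-i$ is even. The genus expansion is therefore $\sum_{g\ge0}\hbar^{2g-2}F_g$, with
\be\label{Fg}
F_g(Q,\bt)=\sum_{d\ge1}\ \sum_{j\ge\max(2,2g)}P_{d,j}^{[j-2g]}(\bt).
\ee

A polynomial of degree $j$ is determined by its values at the integer points with $\|\bn\|\le j$. Newton's formula reads
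\[
P_{d,j}(\bn)=\sum_{\|\mathbf k\|\le j}p_{\mathbf k}\prod_i\binom{n_i}{k_i},
\]
where $p_{\mathbf k}$ is the finite difference of order $\mathbf k$ at the origin. By (\ref{coef}) with $N=j$, we have $|p_{\mathbf k}|\le2^jA\theta^d(j/S)^j$.

For complex $n$, the number $|\binom nk|$ is at most the coefficient of $z^k$ in $(1-z)^{-|n|}$. Hence, for complex $\bn$ with $\|\bn\|\le j$, the sum over $\mathbf k$ of $\prod_i|\binom{n_i}{k_i}|$ is at most $\binom{2j}j\le4^j$. This does not depend on the number of variables. So $|P_{d,j}|\le A\theta^d(8j/S)^j$ on this ball.

Given $T\ge1$, choose $S=8e^2T$. Cauchy's inequality along a complex line through the origin yields
\be\label{hom}
\big|P^{[j-2g]}_{d,j}(\bt)\big|\le A\,\theta^de^{-2j}\,(j/T)^{2g}\qquad\text{for all complex }\bt\text{ with }\|\bt\|\le T .
\ee
Assume $\theta\le1/2$. Since $j^{2g}\le(2g)!\,e^j$, the series (\ref{Fg}) converges and $|F_g|\le2A\theta\,(2g)!\,T^{-2g}$.

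Next take integer $\bn\ne0$ and $\hbar\ne0$ with $\|\bt\|\le T$. By Proposition \ref{P4}, $\log Z$ is the sum of the convergent series $\sum_{d,j}\hbar^{j-2}P_{d,j}(\bn)$. Thus $\hbar^2\big(\log Z-\sum_{g<G}\hbar^{2g-2}F_g\big)$ is the sum over $d$ and $j$ of
\[
\hbar^jP_{d,j}(\bn)-\sum_{g<G,\ 2g\le j}\hbar^{2g}P^{[j-2g]}_{d,j}(\bt).
\]
Put $x=j|\hbar|/T$ and distinguish two cases.
\begin{itemize}
\item If $x\le1$, rewrite this difference as the sum over $G\le g\le j/2$. By (\ref{hom}), each term is at most $A\theta^de^{-2j}x^{2G}$.
\item If $x>1$, keep it as written. The first term is at most $A\theta^de^{-2j}$, by (\ref{coef}) with $N=\|\bn\|$. So again every term is at most $A\theta^de^{-2j}x^{2G}$.
\end{itemize}
In both cases there are at most $2j$ terms. Using $j^{2G}\le(2G)!\,e^j$ and $\sum_jje^{-j}<1$, the total is at most $4A\theta\,(2G)!\,(|\hbar|/T)^{2G}$. Finally choose $c$ so large that $4Ae^{c_0S}\le e^{cT}$ for all $T\ge1$. Then $|Q|\le e^{-cT}$ implies $\theta\le1/2$, and we have proved:

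\begin{theorem}\label{thA}
For every network there is a constant $c$ such that the following holds for $T\ge1$ and $|Q|\le e^{-cT}$. All the $F_g$ converge for complex $\bt$ with $\|\bt\|\le T$, and
\[
|F_g(Q,\bt)|\le e^{cT}|Q|\,\frac{(2g)!}{T^{2g}} .
\]
For all ranks $\bn\ne0$ and all complex $\hbar\ne0$ with $|\hbar|\|\bn\|\le T$, one has $Z\ne0$ and
\be\label{main}
\Big|\log Z-\sum_{g<G}\hbar^{2g-2}F_g(Q,\hbar\bn)\Big|\le e^{cT}|Q|\,\frac{(2G)!}{T^{2G}}\,|\hbar|^{2G-2}\qquad(G\ge0).
\ee
\end{theorem}

For $|Q|=e^{-r}$ with $r\ge c\max(1,\|\bt\|)$ one may take $T=r/c$. Let $2G$ be the largest even integer not exceeding $T/|\hbar|$. By Stirling's formula the error is then at most a constant times $T^{1/2}|\hbar|^{-5/2}e^{-r/(c|\hbar|)}$.

\subsection{Integer level and rank level duality}

We return to the bosonic mean value (\ref{bos}). Write it as $\mathcal Z(Q;N_1,N_2)$, a power series in $Q$ which is defined for all integers $N_i$. For $|q|\ne1$ it can diverge. For example, two unknots with framings $f_i$ and $N_1=N_2=1$ give $\sum_nQ^nq^{(f_1+f_2)n^2/2}$. So we consider the physical values of $q$.

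The relations (\ref{sym}) imply
\be\label{neg}
W_\lambda(K;q,a^{-1})=(-1)^{|\lambda|}W_{\lambda^t}(\bar K;q,a).
\ee
Hence $\mathcal Z(Q;N_1,-M)$ is the polynomial (\ref{ferm}) for one edge of weight $-Q$ joining $K_1$ and $\bar K_2$, with ranks $N_1$ and $M$. In terms of this network, the genus $g$ free energy of (\ref{bos}) is $\mathcal F_g(Q,t_1,t_2)=F_g(-Q,t_1,-t_2)$. The idea is to replace $N_2$ by $N_2-\ell$. This is the usual rank level duality \cite{LMV}, but here the non-integrable colors must be included.

Let $\hbar=2\pi i/\ell$, let $K$ have framing $f$, and let $0<N<\ell$. Put $J(\mu)=W_\lambda(K;q,q^N)$ for $\mu=\lambda+\rho$. Extend it to all dominant weights of $GL_N$, and then antisymmetrically to $\mathbb Z^N+\rho$. For $f=0$ this is the $\mathfrak{sl}_N$ invariant, and we use two results of L\^e \cite[Section 1]{Le}.
\begin{itemize}
\item $J(\mu)$ is divisible by the quantum dimension $\dim_q(\mu)$ in the ring of Laurent polynomials.
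\item At an $\ell$-th root of unity, $J(\mu)\dim_q(\mu)$ is invariant when $\mu$ is translated by $\ell$ times a weight. This is the combination of the two symmetry principles, for linking matrix zero.
\end{itemize}
Under $\mu\to\mu+\ell e_i$ the quantum dimension is multiplied by $(-1)^{N-1}$. The framing factor $q^{f(|\mu|^2-|\rho|^2)/2}$ is multiplied by $(-1)^{f(\ell+N-1)}$. Therefore
\[
J(\mu+\ell e_i)=\sigma J(\mu),\qquad\sigma=(-1)^{N-1+f(\ell+N-1)} .
\]

Let $\langle\varphi\rangle^N_K$ be the linear extension of $s_\lambda\mapsto W_\lambda(K;q,q^N)$ to symmetric functions $\varphi$. Multiplication by the power sum $p_m$ replaces $\mu$ by the sum of the $N$ weights $\mu+me_i$. Consequently
\be\label{transp}
\langle p_{j\ell}\,\varphi\rangle^N_K=N\sigma^j\langle\varphi\rangle^N_K .
\ee
By (\ref{neg}), the changes $N\to-N$ and $K\to\bar K$ amount to $p_m\to-p_m$. So (\ref{transp}) also holds for $-\ell<N<0$, with the same formula for $\sigma$.

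The Cauchy identity gives $\mathcal Z=\sum_\nu z_\nu^{-1}Q^{|\nu|}\langle p_\nu\rangle^{N_1}_{K_1}\langle p_\nu\rangle^{N_2}_{K_2}$, where $z_\nu$ is the order of the centralizer of a permutation of cycle type $\nu$. The parts divisible by $\ell$ can be summed by (\ref{transp}). The result is
\be\label{split}
\mathcal Z(Q;N_1,N_2)=(1-\sigma_1\sigma_2Q^\ell)^{-N_1N_2/\ell}\,\mathcal Z',
\ee
where $\mathcal Z'$ is the sum over the $\nu$ with no part divisible by $\ell$.

By Aiston's formula \cite{Morton}, the pattern $p_m$ is a sum of closed braids divided by the quantum integer $[m]$. So for these $\nu$ the two variable invariant of $p_\nu$ is regular at $q=e^{2\pi i/\ell}$. It follows that $\mathcal Z'$ depends on $N_2$ only through the value of $a_2^{1/2}=q^{N_2/2}$.

Now replace $N_2$ by $N_2-\ell$, and $Q$ by $\varepsilon Q$ with $\varepsilon=(-1)^{f_2+1}$. The first change reverses the sign of $a_2^{1/2}$ and the second compensates for it, so $\mathcal Z'$ is unchanged. Also $\sigma_2$ becomes $\varepsilon^\ell\sigma_2$, so $\sigma_1\sigma_2Q^\ell$ is unchanged. Comparing the two instances of (\ref{split}), we obtain the exact identity
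\be\label{LR}
\mathcal Z(Q;N_1,N_2)=\frac{\mathcal Z(\varepsilon Q;N_1,N_2-\ell)}{(1-\sigma_1\sigma_2Q^\ell)^{N_1}}\qquad(0<N_1,N_2<\ell).
\ee

The numerator is a fermionic mean value with $\|\bt\|\le4\pi$, so Theorem \ref{thA} applies to it. Its free energies are $\mathcal F_g(\varepsilon Q,t_1,t_2-2\pi i)$. By the same sign rule these equal $\mathcal F_g(Q,t_1,t_2)$.

The logarithm of the denominator has modulus at most $2\ell|Q|^\ell\le2\ell\,e^{cT}|Q|\,e^{-cT\ell}$. On the other hand, $(2G)!\,x^{-2G}\ge e^{-x}$ for $x>0$. So the right side of (\ref{main}) is at least $e^{cT}|Q|(\ell/2\pi)^2e^{-T\ell/2\pi}$ for every $G$. The denominator is therefore absorbed by increasing $c$, and we arrive at the announced result.

\begin{theorem}\label{thB}
For any two framed knots there is a constant $c$ with the following property. Let $\hbar=2\pi i/\ell$ with $\ell$ an integer, and let $0<N_1,N_2<\ell$. Then the mean value (\ref{bos}) is the rational function (\ref{LR}). For $T\ge4\pi$ and $|Q|\le e^{-cT}$ it has no zeros, and
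\[
\Big|\log\mathcal Z-\sum_{g<G}\hbar^{2g-2}\mathcal F_g(Q,t_1,t_2)\Big|\le e^{cT}|Q|\,\frac{(2G)!}{T^{2G}}\,|\hbar|^{2G-2}\qquad(G\ge0).
\]
\end{theorem}

The identity (\ref{LR}) also shows that the exponential error cannot be improved in form. The two mean values in it have the same genus expansion, while their logarithms differ by a quantity of size $N_1|Q|^\ell=N_1e^{-2\pi r/|\hbar|}$. No truncation of the series can approximate both of them to within less than half of that difference. So, for every pair of knots, the exponent $r/(c|\hbar|)$ is optimal up to the value of $c$.

\subsection{Small coupling limit and the Nekrasov function}

Without its classical factor, the Abelian Nekrasov function in the small phase space is
\[
Z_{\rm inst}(\Lambda,\hbar)=\sum_\lambda\Big(\frac{\Lambda^2}{\hbar^2}\Big)^{|\lambda|}\prod_{u\in\lambda}\frac1{h(u)^2}=e^{\Lambda^2/\hbar^2},
\]
where $h(u)$ is the hook length. For two unknots with zero framing,
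\be\label{unknots}
\log\mathcal Z=\sum_{d\ge1}\frac{Q^d}d\,\frac{\sinh(dt_1/2)\sinh(dt_2/2)}{\sinh^2(d\hbar/2)} .
\ee
The limit $t_1,t_2\to-\infty$ with $Qe^{-(t_1+t_2)/2}$ fixed gives the five dimensional function of \cite{San,Tai}, and its small coupling limit is $Z_{\rm inst}$.

For arbitrary knots define the instanton scale by
\[
\Lambda^2=\hbar^2Q\,W_{(1)}(K_1)\,W_{(1)}(K_2).
\]
The ratio $\Lambda^2/Q$ has a finite limit as $\hbar\to0$ at fixed $t_i$, and $\Lambda^2/\hbar^2$ is the linear term of $\log\mathcal Z$. Theorem \ref{thB} with $G=0$ gives $|\log\mathcal Z|\le|\hbar|^{-2}$ on $|Q|\le e^{-cT}$. Cauchy's inequality for the higher terms then gives
\be\label{nek}
\Big|\log\frac{\mathcal Z}{Z_{\rm inst}(\Lambda,\hbar)}\Big|\le2e^{2cT}\,\frac{|Q|^2}{|\hbar|^2}\qquad\text{for }|Q|\le\tfrac12e^{-cT},
\ee
uniformly in the ranks and the level.

Thus the Nekrasov function is the small coupling limit of the OV mean value for every pair of knots, and the knots enter only through $\Lambda$. The ratio tends to one whenever $Q=o(\hbar)$. This includes the range $|\hbar|^2\ll|Q|\ll|\hbar|$, in which the typical instanton number $|\Lambda^2/\hbar^2|$ diverges for generic $t_i$. The term $d=2$ of (\ref{unknots}) shows that this range cannot be enlarged. By Theorem \ref{thA}, (\ref{nek}) also holds for the fermionic operator at complex $\hbar$.

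\section{The B-model picture for arbitrary knots}

\subsection{Multiple branes and geometric transitions}

In \cite{San} the branes of the mirror model are determinants inserted in the CS matrix model. For a general knot $K$ this matrix model is not available, but the amplitude
\[
\Psi(x_1,\dots,x_M)=\Big\langle\prod_{\alpha=1}^M\det(1+x_\alpha U)\Big\rangle=\sum_\lambda W_\lambda(K;q,q^N)\,s_{\lambda^t}(x_1,\dots,x_M)
\]
is still defined. It is the network with one sphere and one stack, where $Q$ has been absorbed in the $x_\alpha$. Theorem \ref{thA} shows that $\Psi\ne0$ for $|x_\alpha|\le e^{-cT}$ and $|\hbar|(N+M)\le T$, and that the genus expansion is asymptotic there. The number $M$ may be of the order of $N$, so the branes are not treated as probes. Their positions in the disc are arbitrary.

Put $t=N\hbar$ and expand in the brane weights $t_\alpha$:
\[
F_g=\sum_{h\ge1}\frac1{h!}\sum_{\alpha_1,\dots,\alpha_h}t_{\alpha_1}\cdots t_{\alpha_h}\,F_{g,h}(t;x_{\alpha_1},\dots,x_{\alpha_h}).
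\]
The $F_{g,h}$ are the open string amplitudes of genus $g$ with $h$ boundaries. Cauchy's inequality on the circles $|t_\alpha|=T/2h$ shows that they all converge in a common polydisc, with
\be\label{open}
|F_{g,h}|\le\frac{(2g)!}{T^{2g}}\Big(\frac{2h}T\Big)^h\qquad\text{for }|t|\le T/2,\quad|x_\alpha|\le e^{-cT}.
\ee

Now place the branes at $x_\alpha=Qq^{(M+1)/2-\alpha}$, as in \cite{GO,San}. Then $s_{\lambda^t}(x)$ is $Q^{|\lambda|}$ times the invariant of the zero framed unknot at rank $M$. So $\Psi$ is exactly the fermionic mean value for two spheres joined along $K$ and the unknot. With $t'=M\hbar$ fixed, $\hbar\sum_\alpha x_\alpha^k$ tends to $\int_{-t'/2}^{t'/2}(Qe^u)^kdu$. Hence, for small $Q$,
\[
\lim_{\hbar\to0}\hbar^2\log\Psi=F_0(Q,t,t')=\sum_{h\ge1}\frac1{h!}\int_{[-t'/2,\,t'/2]^h}F_{0,h}(t;Qe^{u_1},\dots,Qe^{u_h})\,du_1\cdots du_h .
\]
The first equality is Theorem \ref{thA}. The second holds order by order in $Q$, and the series converges by (\ref{open}) once $T\ge2|t|$ and $T>2e|t'|$. This is the transition from branes to closed geometry used in \cite{San}. It now holds for every knot, as a limit of the exact amplitude.

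\subsection{A single brane and the mirror curve}

For $M=1$ the amplitude is the polynomial $\psi_N(x)=\sum_{j=0}^Nx^jW_{(1^j)}(K;q,q^N)$. For the unknot with unit framing it is, up to rescalings, the Stieltjes--Wigert polynomial which appears in \cite{San}.

For any knot with zero framing, $\psi_N$ is palindromic. Indeed, $\Lambda^j\mathbb C^N$ and $\Lambda^{N-j}\mathbb C^N$ are dual $\mathfrak{sl}_N$ modules, and the invariant of a knot does not change when its color is dualized. It follows from Theorem \ref{thA} that, for $|\hbar|(N+1)\le T$, all $N$ zeros of $\psi_N$ lie in the annulus
\[
e^{-cT}<|x|<e^{cT}.
\]
So they stay in a fixed compact set in the 't Hooft limit, as the eigenvalues of a matrix model would.

For any framing, (\ref{main}) and (\ref{open}) give $\log\psi_N=\hbar^{-1}F_{0,1}(t;x)+O(1)$, uniformly on $|x|\le e^{-cT}$. Inside this disc we can differentiate the estimate, and so
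\[
\lim_{\hbar\to0}\frac{\psi_N(qx)}{\psi_N(x)}=y(x)=\exp\big(x\,\partial_xF_{0,1}(t;x)\big).
\]
For every knot, $\psi_N$ satisfies a linear difference equation whose coefficients are polynomial in $x$, $q^{\pm1/2}$ and $a^{\pm1/2}$ \cite{GLL}. Its classical limit is the curve proposed as the mirror in \cite{AV}. Dividing the equation by $\psi_N$ and letting $\hbar\to0$ shows that $y(x)$ is a branch of this curve. The branch is thus an actual limit of the finite $N$ amplitude, and not only a formal WKB solution. We do not address whether the curve alone determines the higher $F_g$ for a general knot.

\begin{thebibliography}{99}
\bibitem{Witten} E. Witten, \emph{Chern--Simons gauge theory as a string theory}, hep-th/9207094.
\bibitem{GV} R. Gopakumar and C. Vafa, \emph{On the gauge theory/geometry correspondence}, hep-th/9811131.
\bibitem{OV} H. Ooguri and C. Vafa, \emph{Knot invariants and topological strings}, hep-th/9912123.
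\bibitem{AMV} M. Aganagic, M. Mari\~no and C. Vafa, \emph{All loop topological string amplitudes from Chern--Simons theory}, hep-th/0206164.
\bibitem{DFG} D.-E. Diaconescu, B. Florea and A. Grassi, \emph{Geometric transitions, del Pezzo surfaces and open string instantons}, hep-th/0206163.
\bibitem{Nek} N. Nekrasov, \emph{Seiberg--Witten prepotential from instanton counting}, hep-th/0206161.
\bibitem{IK} A. Iqbal and A.-K. Kashani-Poor, \emph{Instanton counting and Chern--Simons theory}, hep-th/0212279.
\bibitem{San} O. P. Santillan, \emph{Geometric transitions, double scaling limits and gauge theories}, arXiv:1103.1422.
\bibitem{Tai} T.-S. Tai, \emph{Instanton counting and matrix model}, arXiv:0709.0432.
\bibitem{GO} J. Gomis and T. Okuda, \emph{Wilson loops, geometric transitions and bubbling Calabi--Yau's}, hep-th/0612190; \emph{D-branes as a bubbling Calabi--Yau}, arXiv:0704.3080.
\bibitem{LMV} J. M. F. Labastida, M. Mari\~no and C. Vafa, \emph{Knots, links and branes at large $N$}, hep-th/0010102.
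\bibitem{LP} K. Liu and P. Peng, \emph{Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture}, J. Differential Geom. 85 (2010) 479.
\bibitem{ES} T. Ekholm and V. Shende, \emph{Skeins on branes}, arXiv:1901.08027.
\bibitem{HS} A. Hock and S. Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.
\bibitem{GLM} S. Garoufalidis, T. T. Q. L\^e and M. Mari\~no, \emph{Analyticity of the free energy of a closed 3-manifold}, arXiv:0809.2572.
\bibitem{MPP} M. Mari\~no, S. Pasquetti and P. Putrov, \emph{Large $N$ duality beyond the genus expansion}, arXiv:0911.4692.
\bibitem{BEM} A. Brini, B. Eynard and M. Mari\~no, \emph{Torus knots and mirror symmetry}, arXiv:1105.2012.
\bibitem{BGK} G. Borot, A. Guionnet and K. K. Kozlowski, \emph{Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction}, arXiv:1312.6664.
\bibitem{BEW} G. Borot, B. Eynard and A. Wei{\ss}e, \emph{Root systems, spectral curves, and analysis of a Chern--Simons matrix model for Seifert fibered spaces}, arXiv:1407.4500.
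\bibitem{AMMM} A. Alexandrov, A. Mironov, A. Morozov and An. Morozov, \emph{Towards matrix model representation of HOMFLY polynomials}, arXiv:1407.3754.
\bibitem{OS} K. Osterwalder and R. Schrader, \emph{Euclidean Fermi fields and a Feynman--Kac formula for boson-fermion models}, Helv. Phys. Acta 46 (1973) 277.
\bibitem{ABDG} S. Albeverio, L. Borasi, F. C. De Vecchi and M. Gubinelli, \emph{Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions}, arXiv:2004.09637.
\bibitem{BK} D. Brydges and T. Kennedy, \emph{Mayer expansions and the Hamilton--Jacobi equation}, J. Stat. Phys. 48 (1987) 19.
\bibitem{AR} A. Abdesselam and V. Rivasseau, \emph{Trees, forests and jungles: a botanical garden for cluster expansions}, hep-th/9409094; \emph{Explicit fermionic tree expansions}, cond-mat/9712055.
\bibitem{Riv} V. Rivasseau, \emph{Constructive matrix theory}, arXiv:0706.1224.
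\bibitem{Novak} J. Novak, \emph{On the complex asymptotics of the HCIZ and BGW integrals}, arXiv:2006.04304.
\bibitem{CGTH} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.
\bibitem{Ber} F. A. Berezin, \emph{The Method of Second Quantization}, Academic Press, 1966.
\bibitem{PS} W. de Siqueira Pedra and M. Salmhofer, \emph{Determinant bounds and the Matsubara UV problem of many-fermion systems}, Commun. Math. Phys. 282 (2008) 797.
\bibitem{Kassel} C. Kassel, \emph{Quantum Groups}, Springer, 1995.
\bibitem{Howe} R. Howe, \emph{Perspectives on invariant theory}, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995) 1.
\bibitem{Le} T. T. Q. L\^e, \emph{Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion}, math/0004099.
\bibitem{Morton} H. R. Morton, \emph{Power sums and Homfly skein theory}, math/0111101.
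\bibitem{GLL} S. Garoufalidis, A. Lauda and T. T. Q. L\^e, \emph{The colored HOMFLYPT function is $q$-holonomic}, Duke Math. J. 167 (2018) 397.
\bibitem{AV} M. Aganagic and C. Vafa, \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed A-polynomial for knots}, arXiv:1204.4709.
\end{thebibliography}

\end{document}
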